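\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amssymb,amsmath,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{Proof}{\medskip\par\noindent{\bf Proof:}\ }{\hfill$\blacksquare$\par\medskip}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{The Cost of Causality for Energy Harvesting Transmitters in Fading Channels: Sharp Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Directional water-filling maximizes the throughput of an energy harvesting transmitter with a finite battery, but it requires all future energy arrivals and fade levels. We bound the loss incurred without this knowledge, uniformly over the battery size and the distributions of energy and fading. First, we consider compound Poisson energy arrivals. In a static channel, the worst-case loss is exactly Euler's constant $\gamma$ in nats, or $0.416$ bits per real channel use. In a fading channel, an explicit policy loses at most $e^{\gamma-1}$ nats, or $0.473$ bits, for every fading process independent of the energy arrivals. This policy uses no channel state information, and no such policy has a better guarantee. With causal channel state information and arrivals that fill the battery, the worst-case loss is again exactly $\gamma$. Next, we consider the fraction of the offline throughput that can be achieved online by an arbitrary deadline. The best guarantee is exactly $1/2$ in i.i.d.\ block fading, and exactly $1/3$ when the slots are independent but not identically distributed. The fraction $1/3$ is also achievable when the fade level changes at Poisson times.
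\end{abstract}

\begin{IEEEkeywords}
Energy harvesting, directional water-filling, online power control, throughput maximization, finite dams, prophet inequalities.
\end{IEEEkeywords}

\section{Introduction}

This paper studies a transmitter that stores randomly harvested energy in a finite battery and spends it over a fading channel. If it spends too quickly, it may have nothing left when the channel is good. If it spends too slowly, the battery overflows. Ozel, Tutuncuoglu, Yang, Ulukus and Yener \cite{ozel} resolved this tradeoff when the future is known. Extending the static channel solutions in \cite{yangulukus,tutuncuoglu}, they showed that directional water-filling is optimal. They also proposed online policies and compared them with the offline optimum by simulation. Our aim is to remove the assumption of a known future at the smallest possible cost.

Guarantees that hold for all system parameters have been developed mainly for slotted static channels. In \cite{dong}, a constant gap is obtained for Bernoulli energy arrivals. In \cite{shaviv}, the fixed fraction policy is shown to be within $0.72$ bits, and within a factor $1/2$, of the optimal long-term throughput for all i.i.d.\ arrivals. In \cite{arafa}, this approach is extended to concave utilities, and in \cite{maximin}, the factor is improved to $1-1/e$. These results, which are surveyed in \cite{monograph}, use the throughput of a constant power supply as the benchmark. The gap of $0.72$ bits cannot be reduced against that benchmark, so we compare with the offline optimum itself.

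Less is known under fading. In \cite{doshi}, additive gaps are derived for particular distributions. In \cite{amirnavaei}, Lyapunov optimization gives a gap that depends on the system parameters. In \cite{wu}, clipped affine policies are shown numerically to be close to the online optimum. Since water-filling gains at most $0.265$ bits over constant power \cite{zamir}, a gap of $0.99$ bits under fading can also be deduced from \cite{shaviv}. We are not aware of earlier work that identifies the worst-case gap or ratio between online and offline throughput over general distributions. A related line of research concerns prophet inequalities \cite{samuelcahn}, including versions with perishable or replenished items \cite{alijani,kessel}.

We first bound the additive loss in the continuous time model of \cite{ozel}. The main tool is a family of virtual batteries, each drained at a constant power. This family bounds the offline throughput, and a suitable average of it is an online policy. The resulting gap is $0.416$ bits in a static channel (Theorem~\ref{th:static}), and $0.473$ bits in a fading channel without channel state information (CSI) at the transmitter (Theorem~\ref{th:blind}). Both constants are optimal. With causal CSI, we recover $0.416$ bits under arbitrary fading when each arrival fills the battery (Theorem~\ref{th:csi}).

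An additive bound says little at low signal-to-noise ratio, so we then bound the throughput ratio by a deadline. We obtain the optimal constants in slotted channels (Theorems~\ref{th:ratio} and~\ref{th:tight}). In particular, the factor $1-1/e$ does not survive fading. We also obtain a guarantee for every deadline in the model of \cite{ozel} (Theorem~\ref{th:poisson}).

Two constants remain undetermined. With causal CSI, general arrival sizes and general fading together, we only place the worst-case gap between $0.416$ and $0.473$ bits. We also do not claim that the ratio in Theorem~\ref{th:poisson} is optimal.

\section{System Model}

The battery has capacity $B$, denoted $E_{max}$ in \cite{ozel}, and initially holds $E_0$. Energy arrives at the points of a Poisson process of rate $\lambda$, in i.i.d.\ amounts $E_1,E_2,\ldots\in(0,B]$. The average recharge rate is $\mu=\lambda\Ex[E_1]$. Between arrivals, the battery level $b(t)$ decreases at the transmit power $p(t)\ge0$. An arrival of size $E$ raises it to $\min\{b+E,B\}$. A policy is {\it feasible} if $b(t)\geq0$ at all times. The set of feasible policies is convex. Allowing overflow does not change the offline optimum, since spilled energy could have been spent just before the arrival.

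The fade level $h(t)\ge0$ is any measurable process that is independent of the energy arrivals and has $\sup_t\Ex\log(1+h(t))<\infty$. In the {\it Poisson fading} model of \cite{ozel}, it is redrawn from a fixed distribution at the points of a Poisson process of rate $\lambda_f$. We write $n(t)=1/h(t)$. The instantaneous rate is $\log(1+h(t)p(t))$, with natural logarithms. Dividing by $2\log2$ gives bits per real channel use.

Let $D(T)$ be the largest throughput by time $T$ for a given realization. This is the throughput of directional water-filling. Let $R(T)$ be the largest expected throughput of an online policy, which knows the statistics, observes energy and fading causally, and may randomize. Let $R_0(T)\le R(T)$ be the same quantity for policies that observe only the energy arrivals.

In Sections~\ref{sec:off}--\ref{sec:fading}, we take $E_0=B$. A smaller $E_0$ does not affect the coefficient of $T$ in our bounds. Indeed, the transmitter can stay silent until its battery is first full, which takes at most $2B/\mu$ on average by Wald's identity. Our policies never exceed the power $\mu$, so this costs at most $(2B/\mu)\sup_t\Ex\log(1+\mu h(t))$.

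We will use the function
\begin{align}
\phi(z)=\begin{cases}z-1-\log z,&0<z<1\\0,&z\ge1\end{cases}
\end{align}
and the elementary identities
\begin{align}
\log\Big(1+\frac pn\Big)&=\int_0^\infty\min\{p,(\nu-n)^+\}\frac{d\nu}{\nu^2}\label{layers}\\
\phi\Big(\frac nw\Big)&=\int_0^w(\nu-n)^+\frac{d\nu}{\nu^2}=\max_{p\ge0}\Big\{\log\Big(1+\frac pn\Big)-\frac pw\Big\}\label{phi}
\end{align}
Euler's constant is $\gamma=0.5772\ldots$ For a unit-mean exponential $L$, we have $\Ex\log L=-\gamma$ and $\Ex[L\log L]=1-\gamma$.

\section{Bounding the Offline Throughput}\label{sec:off}

\subsection{Constant Power Policies}

We extend the arrival process to negative times, where the transmitter can simulate it. For $c>0$, let $b_c(t)$ be the level of a {\it virtual battery} of capacity $B$ that receives these arrivals and is drained at power $c$ whenever it is nonempty. Any gap longer than $B/c$ between arrivals empties it, so $b_c(t)$ is determined by the past arrivals. It is stationary in $t$ and nonincreasing in $c$. The policy $p_c(t)=c\,\one\{b_c(t)>0\}$ is feasible and online. Define
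\begin{align}
F(c)=\Pb(b_c(t)=0),\qquad G(c)=\Ex[p_c(t)]=c\,(1-F(c))
\end{align}
The formula for $F$ in the next proof is classical in the theory of dams \cite{takacs}. What we need from it is a monotonicity property.

\begin{lemma}\label{lem:dam}
We have $F(c)=e^{-\kappa(c)/c}$, where $\kappa$ is nonincreasing and $\kappa(c)\downarrow\mu$ as $c\to\infty$.
\end{lemma}
\begin{Proof}
Let $Y(s)$ be the energy that arrives in $(-s,0]$, minus $cs$. Almost surely, $Y$ either reaches $-B$ or becomes positive. We claim that $b_c(0)=0$ exactly when it reaches $-B$ first.

If $Y(s)=-B$ and $Y\le0$ on $[0,s]$, then even an unlimited battery holding $B$ at time $-s$ would hold $\max\{B+Y(s),\sup_{u\le s}Y(u)\}=0$ at time $0$. Now suppose that $Y(s)>0$ and $Y>-B$ on $[0,s]$. If no energy spills in $(-s,0]$, then $b_c(0)\ge Y(s)>0$. If the last spill is at time $-u$, then $b_c(0)\ge B+Y(u)>0$. This proves the claim.

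The process $Y$ has no downward jumps. While it is at its running minimum $-u$, jumps occur at rate $\lambda/c$ per unit of depth $u$. Each jump starts an independent excursion above the minimum. The height of an excursion is distributed as $M_c$, the maximum level during a busy period of an unlimited battery drained at power $c$. An excursion that never ends has $M_c=\infty$ almost surely. Since $Y$ becomes positive exactly when an excursion from depth $u$ has height above $u$, Poisson thinning gives
\begin{align}
F(c)=\exp\Big(-\frac\lambda c\int_0^B\Pb(M_c>u)\,du\Big)
\end{align}
Thus, $\kappa(c)=\lambda\Ex\min\{M_c,B\}$. For fixed arrivals, $M_c$ is nonincreasing in $c$, and it tends to the size of the first arrival as $c\to\infty$.
\end{Proof}

\subsection{Scarce Intervals}

We next show that a single virtual battery limits what any policy can deliver.

\begin{lemma}\label{lem:scarce}
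There is a random variable $Q>0$, which we take independent of the system, such that $G(c)=\Ex\min\{Q,c\}$ and $\Ex Q=\mu$. For all but countably many $c$, every feasible policy $p$, causal or not, and every process $d(t)\ge0$ independent of the arrivals satisfy
\begin{align}
\Ex\int_0^T\min\{p(t),d(t)\}\,dt\le\int_0^T\Ex\big[Q\one\{Q\le c\}+d(t)\one\{Q>c\}\big]dt+2B\,\Pb(Q\le c)\label{scarce}
\end{align}
\end{lemma}
\begin{Proof}
Fix $c$, and call an arrival a {\it refill} if it leaves $b_c=B$. For consecutive refills at times $f<f'$, let $f''$ be the last arrival time in $(f,f']$ with $b_c(f''-)=0$. If $f''$ exists, we call $[f,f'')$ a {\it scarce interval}. The virtual battery does not overflow in the interior of a scarce interval, and it is empty only within scarce intervals. Let $I(t)$ be the indicator of their union, and let $J(c)=\Pb(I(t)=1)$.

Let $[s,s')$ be the part of a scarce interval that lies in $[0,T)$, and let $X$ be the energy that arrives in $(s,s')$. On $[s,s')$, the policy $p$ spends at most $B+X$, while $p_c$ spends exactly $b_c(s)+X-b_c(s'-)$. The difference is at most $(B-b_c(s))+b_c(s'-)$. The first term vanishes unless the interval was cut at $0$, and the second vanishes unless it was cut at $T$. Hence,
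\begin{align}
\int_0^TpI\,dt\le\int_0^Tp_cI\,dt+B\,(I(0)+I(T))
\end{align}
We have $\Ex[p_cI]=c\,(J(c)-F(c))$ and $\min\{p,d\}\le pI+d(1-I)$. Since $d$ is independent of $I$,
\begin{align}
\Ex\int_0^T\min\{p,d\}\,dt\le\int_0^T\big[G(c)+(1-J(c))(\Ex d(t)-c)\big]dt+2BJ(c)\label{tangent}
\end{align}

Taking a constant $d$, $p=p_d$ and $T\to\infty$ gives $G(d)\le G(c)+(1-J(c))(d-c)$ for all $c,d>0$. Therefore, $G$ is concave and nondecreasing, and $G'=1-J$ outside a countable set. By Lemma~\ref{lem:dam}, $G(c)/c\to1$ as $c\to0$, and $G(c)\to\mu$ as $c\to\infty$. Hence, the right derivative of $G$ is the tail $\Pb(Q>c)$ of a positive random variable with mean $\mu$. Substituting $G(c)=\Ex\min\{Q,c\}$ in (\ref{tangent}) gives (\ref{scarce}).
\end{Proof}

Let $C(t)=\sup\{c:b_c(t)>0\}$. Since $G$ is concave, $F$ is locally absolutely continuous, and it is the distribution function of $C(t)$. Moreover, $1-F(c)=\Ex\min\{Q/c,1\}$. Thus, $C(t)$ has the distribution of $Q$ divided by an independent uniform variable on $(0,1)$. Using $F(1/s)\le e^{-\mu s}$, we obtain
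\begin{align}
\Ex[Q^{-1}]=2\,\Ex[C^{-1}]\le\frac2\mu,\qquad\Ex[Q^{-2}]=3\,\Ex[C^{-2}],\qquad\Ex\log C=\Ex\log Q+1\label{moments}
\end{align}

\begin{lemma}\label{lem:off}
In a static channel with $h=1/n$,
\begin{align}
\Ex D(T)\le T\,\Ex\log\Big(1+\frac Qn\Big)+\frac{4B}\mu\label{offstatic}
\end{align}
In a fading channel, for every $k\ge1$,
\begin{align}
\Ex D(T)\le\frac Tk+\int_0^T\Ex\,\phi\Big(\frac{n(t)}{kQ}\Big)dt+\frac{4B}\mu\label{offfading}
\end{align}
\end{lemma}
\begin{Proof}
Apply (\ref{layers}) to the optimal offline policy. For each $\nu$, bound the integrand by (\ref{scarce}) with $d(t)=(\nu-n(t))^+$.

In a static channel, choose $c=\nu-n$ for $\nu>n$. The main term of (\ref{scarce}) is $T\,\Ex\min\{Q,\nu-n\}$, and (\ref{layers}) gives its integral. The last term integrates to $2B\,\Ex[(n+Q)^{-1}]$.

In a fading channel, choose $c=\nu/k$. The term $Q\one\{kQ\le\nu\}$ integrates to $1/k$. By (\ref{phi}), the term $d(t)\one\{\nu<kQ\}$ integrates to $\phi(n(t)/(kQ))$. The last term integrates to $2B\,\Ex[(kQ)^{-1}]$. In both cases, (\ref{moments}) completes the proof.
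\end{Proof}

\section{Online Transmission in a Static Channel}

We average the constant power policies according to the distribution of $Q$:
\begin{align}
p^*(t)=\int_0^\infty p_c(t)\,\Pb(Q\in dc)\label{policy}
\end{align}
This policy is feasible by convexity. It is online, stationary and at most $\mu$, and it does not depend on the channel.

\begin{lemma}\label{lem:policy}
The variable $U=F(C(t))$ is uniform on $(0,1)$, and $p^*(t)\ge\mu U$ almost surely. Moreover, for every $n\ge0$,
\begin{align}
\Ex\log(n+p^*(t))\ge\Ex\log(n+Q)-\gamma\label{euler}
\end{align}
\end{lemma}
\begin{Proof}
The variable $U$ is uniform because $F$ is continuous. All virtual batteries with $c<C(t)$ are nonempty, so $p^*(t)$ is at least $\Ex[Q\one\{Q<c\}]$ evaluated at $c=C(t)$. For almost every $c$,
\begin{align}
\Ex[Q\one\{Q<c\}]=G(c)-cG'(c)=c^2F'(c)=F(c)\big(\kappa(c)-c\kappa'(c)\big)\ge F(c)\kappa(c)
\end{align}
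by Lemma~\ref{lem:dam}. Since $C=C(t)$ has a density, almost surely
\begin{align}
p^*(t)\ge U\kappa(C)=CU\log(1/U)
\end{align}
As $\kappa\ge\mu$, this proves the first claim. Since $\log(1/U)$ is exponential, it also gives $\Ex\log p^*\ge\Ex\log C-1-\gamma$. By (\ref{moments}), this is (\ref{euler}) for $n=0$.

For $n>0$, apply (\ref{tangent}) with $p=p^*$ and $d=c$, and let $T\to\infty$. This gives $\Ex\min\{p^*,c\}\le\Ex\min\{Q,c\}$, that is, $\Ex(c-p^*)^+\ge\Ex(c-Q)^+$. The identity
\begin{align}
\log(n+x)-\log x=\int_0^\infty(c-x)^+\Big(\frac1{c^2}-\frac1{(n+c)^2}\Big)dc
\end{align}
shows that the left side has at least as large a mean for $x=p^*$ as for $x=Q$. Adding this inequality to the case $n=0$ proves (\ref{euler}).
\end{Proof}

\begin{theorem}\label{th:static}
In a static channel, for every channel gain, battery size, arrival distribution and deadline,
\begin{align}
\Ex D(T)-R(T)\le\gamma T+\frac{4B}\mu
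\end{align}
and $p^*$ achieves this bound. For every $\epsilon>0$, there is a system in which $\Ex D(T)-R(T)\ge(\gamma-\epsilon)T$ for all large $T$.
\end{theorem}
\begin{Proof}
The upper bound follows from (\ref{offstatic}) and (\ref{euler}).

For the converse, we use the continuous time version of the Bernoulli arrivals studied in \cite{dong,shaviv,monograph}. Let $\lambda=B=1$, $E_i=1$ and $h=H>1$. The arrivals divide time into cycles with exponential lengths $L$. Offline, power $1/L$ can be used in each complete cycle. Therefore,
\begin{align}
\liminf_{T\to\infty}\frac{\Ex D(T)}T\ge\Ex\Big[L\log\Big(1+\frac HL\Big)\Big]\ge\log H-1+\gamma\label{exoff}
\end{align}

Let $a(t)$ be the time since the current cycle began. By (\ref{phi}), $\log(1+Hp)\le\phi(e^{a}/H)+pe^{a}$. In each cycle, an online policy follows a plan $p(s)$ with $\int_0^\infty p(s)ds\le1$ until the next arrival, and this plan is independent of $L$. Hence, $\Ex\int_0^Lp(s)e^sds\le1$. On average $1+T$ cycles begin by time $T$, and $a(t)$ is asymptotically exponential. It follows that
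\begin{align}
\limsup_{T\to\infty}\frac{R(T)}T\le1+\int_0^{\log H}e^{-s}\phi(e^s/H)\,ds=\log H-1+\frac{2+\log H}H\label{exon}
\end{align}
Taking $H$ large completes the proof.
\end{Proof}

In this example, a constant power supply would give the rate $\log(1+H)$. By (\ref{exon}), the gap to that benchmark is at least one nat, or $0.72$ bits, in the limit of large $H$. Theorem~\ref{th:static} shows that the part of this gap due to causality never exceeds $\gamma$.

\section{Online Transmission in a Fading Channel}\label{sec:fading}

\subsection{Transmission Without Channel State Information}

We keep the policy $p^*$ and compare it with (\ref{offfading}) at each fade level separately.

\begin{lemma}\label{lem:level}
Let $k=e^{1-\gamma}=1.526\ldots$ For every $n>0$,
\begin{align}
\Ex\,\phi\Big(\frac n{kQ}\Big)\le\Ex\log\Big(1+\frac{p^*(t)}n\Big)\label{level}
\end{align}
\end{lemma}
\begin{Proof}
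First, let $n\ge\mu/3$. On $(0,1)$, the derivative of $z\phi(z)$ is $2z-2-\log z$. It is convex, positive near $0$, negative at $0.21$, and zero at $1$. So $z\phi(z)$ has a unique maximizer $z_0<0.21$, where its value is $z_0(1-z_0)<1/6$. Hence, the left side of (\ref{level}) is at most $k\mu/(6n)<0.26\,\mu/n$.

By Lemma~\ref{lem:policy}, the right side is at least $\Ex\log(1+xU)$, where $x=\mu/n\le3$. By concavity in $x$,
\begin{align}
\Ex\log(1+xU)\ge\frac x3\,\Ex\log(1+3U)=\frac{4\log4-3}9\,x>0.28\,x
\end{align}
This proves the first case.

Now, let $n\le\mu/3$ and $W=1/Q$. Since $\phi(z)\le z-1-\log z$ for all $z>0$, and $1-\log k=\gamma$,
\begin{align}
\log\Big(1+\frac Qn\Big)-\gamma-\phi\Big(\frac n{kQ}\Big)\ge\log(1+nW)-\frac{nW}k
\end{align}
In view of (\ref{euler}), it suffices to show that $\Ex\log(1+nW)\ge n\Ex[W]/k$.

The variable $Z=1/C$ has tail $\Pb(Z>s)=e^{-s\kappa(1/s)}$. By Lemma~\ref{lem:dam}, $\Pb(Z>s)\le\Pb(Z>u)e^{-\mu(s-u)}$ for $s\ge u$. Therefore,
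\begin{align}
\Ex[Z^2]=2\int_0^\infty\!\!\int_u^\infty\Pb(Z>s)\,ds\,du\le\frac2\mu\,\Ex[Z]
\end{align}
By (\ref{moments}), this says that $\Ex[W^2]\le3\Ex[W]/\mu$. The function $\omega(z)=z^{-1}\log(1+z)=\int_0^1(1+uz)^{-1}du$ is convex and decreasing. Jensen's inequality, for the distribution weighted by $W$, gives
\begin{align}
\Ex\log(1+nW)=n\,\Ex[W\omega(nW)]\ge n\,\Ex[W]\,\omega\Big(\frac{n\,\Ex[W^2]}{\Ex[W]}\Big)\ge n\,\Ex[W]\,\omega(1)
\end{align}
Finally, $\omega(1)=\log2>1/k$.
\end{Proof}

\begin{theorem}\label{th:blind}
For every fading process, battery size, arrival distribution and deadline,
\begin{align}
\Ex D(T)-R(T)\le\Ex D(T)-R_0(T)\le e^{\gamma-1}T+\frac{4B}\mu
\end{align}
and $p^*$ achieves this bound. For every $\epsilon>0$, there is a system with Poisson fading in which $\Ex D(T)-R_0(T)\ge(e^{\gamma-1}-\epsilon)T$ for all large $T$.
\end{theorem}
\begin{Proof}
The variables $p^*(t)$ and $Q$ are independent of $n(t)$. Hence, the upper bound follows from (\ref{offfading}) with $k=e^{1-\gamma}$ and Lemma~\ref{lem:level}.

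For the converse, keep the arrivals from the proof of Theorem~\ref{th:static}. Let the fade level be $H$ with probability $q$, and $0$ otherwise. A policy without CSI earns $q$ times its throughput in the static channel with gain $H$. So $\limsup R_0(T)/T$ is at most $q$ times the right side of (\ref{exon}).

Let $\ell\le L$ be the time in a cycle during which $h=H$. Offline, power $1/\ell$ can be used during that time. As in (\ref{exoff}), this gives a long-term rate of at least $\Ex[\ell\log H-\ell\log\ell]$. As $\lambda_f\to\infty$, we have $\ell\to qL$ in probability. By dominated convergence, this bound tends to $q(\log H-\log q-1+\gamma)$. Letting $H\to\infty$, the resulting lower bound on the gap tends to $q(\gamma-\log q)$. At $q=e^{\gamma-1}$, this equals $e^{\gamma-1}$.
\end{Proof}

\subsection{Water-Filling at the Battery Level}

With causal CSI, the transmitter can avoid deep fades. Consider the policy
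\begin{align}
p(t)=\Big(\lambda b(t)-\frac1{h(t)}\Big)^+\label{bwf}
\end{align}
It resembles the energy adaptive water-filling of \cite{ozel} and the clipped affine policies of \cite{wu}. As $h\to\infty$, it becomes the fixed fraction policy of \cite{shaviv}. It needs no fading statistics.

\begin{theorem}\label{th:csi}
Suppose that $E_i=B$ for all $i$. For every fading process, the policy (\ref{bwf}) achieves
\begin{align}
\Ex D(T)-R(T)\le\gamma\Big(T+\frac1\lambda\Big)
\end{align}
The coefficient $\gamma$ of $T$ cannot be reduced.
\end{theorem}
\begin{Proof}
Choose units so that $\lambda=B=1$. Condition on the fading path, and set $h=0$ after time $T$. On average, $1+T$ cycles begin by time $T$. It therefore suffices to show that the expected loss in a cycle, given its starting time, is at most $\gamma$.

Measure time from the start of the cycle. Let $b(t)$ be the battery level under (\ref{bwf}) in the absence of further arrivals, and let $m(t)=\min\{n(t),b(t)\}$. Then, $b(0)=1$ and $b'=m-b\le0$, and the online rate is $\log(b/m)$. Define
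\begin{align}
Y(t)=1+\int_0^tm(s)\,ds=b(t)+\int_0^tb(s)\,ds\ge(1+t)\,b(t)\label{Y}
\end{align}
An offline policy $\tilde p$ has rate at most $\log((m+\tilde p)/m)$, and $\int_0^L\tilde p\,dt\le1$. By Jensen's inequality, the loss in the cycle is at most
\begin{align}
\int_0^L\log\frac{m+\tilde p}b\,dt\le L\log Y(L)-\int_0^L\log b\,dt-L\log L
\end{align}
The functions $b$ and $Y$ do not depend on $L$. Using $\Ex[L\one\{L>t\}]=(1+t)e^{-t}$, (\ref{Y}) and integration by parts,
\begin{align}
\Ex[L\log Y(L)]&=\int_0^\infty(1+t)e^{-t}\frac mY\,dt\le\int_0^\infty e^{-t}\frac mb\,dt\\
-\Ex\int_0^L\log b\,dt&=-\int_0^\infty e^{-t}\frac{b'}b\,dt=1-\int_0^\infty e^{-t}\frac mb\,dt
\end{align}
Thus, the expected loss is at most $1-\Ex[L\log L]=\gamma$. The example in Theorem~\ref{th:static} shows that this is optimal.
\end{Proof}

\section{Throughput Ratio by a Deadline}

We now allow any initial energy $E_0\in[0,B]$. We begin with a slotted system, and then return to continuous time.

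\subsection{Slotted Channels}

In slot $i=1,\ldots,N$, the transmitter observes $h_i$ and its battery level $b_i$. It spends $x_i\le b_i$ and earns $r(h_i,x_i)$. Here, $r(h,\cdot)$ is continuous, concave and nondecreasing, with $r(h,0)=0$ and $\Ex\,r(h_i,B)<\infty$. We have $b_1=E_0$ and $b_{i+1}=\min\{B,b_i-x_i+E_{i+1}\}$. The arrivals $E_i$ are independent of each other and of the fading, and we may clip them at $B$. Let $D$ be the offline throughput and $R$ the optimal expected online throughput.

\begin{theorem}\label{th:ratio}
For every $N$, $B$ and $E_0$, the following hold.
\begin{enumerate}
\item Let the $E_i$ be identically distributed. Suppose that $h_1$ is drawn from a fixed distribution, and that in each later slot the fade level is redrawn from it with probability $\rho$, independently of everything else. Then, $\Ex D\le(3-\rho)R$. In particular, $\Ex D\le2R$ in i.i.d.\ fading.
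\item If the $h_i$ are independent, and the distributions of $h_i$ and $E_i$ vary arbitrarily with $i$, then $\Ex D\le3R$.
\end{enumerate}
\end{theorem}
\begin{Proof}
As is standard for prophet inequalities \cite{samuelcahn}, we split the offline reward into a payment and a surplus. The prices come from the online dynamic program. Let $\Psi_N=0$, and
\begin{align}
V_i(b,h)&=\max_{0\le y\le b}\{r(h,b-y)+\Psi_i(y,h)\}\label{dp}\\
\Psi_{i-1}(y,h)&=\Ex\big[V_i(\min\{B,y+E_i\},h_i)\,\big|\,h_{i-1}=h\big]
\end{align}
Then, $R=\Ex V_1(b_1,h_1)$. By induction, these functions are concave and nondecreasing in their first argument. Define the surplus and the price
\begin{align}
S_i(b,h)=V_i(b,h)-\Psi_i(b,h),\qquad\psi_i(y,h)=\Psi_i(y,h)-\Psi_i(0,h)
\end{align}
The price is subadditive in $y$. The surplus is nonnegative. It is also nondecreasing in $b$, because $\Psi_i(b,h)-\Psi_i(b-x,h)$ is nonincreasing in $b$.

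Let $A_i$ be the battery level of a transmitter that never transmits. Then, $b_i\le A_i$ under every policy. Since $\Ex\Psi_i(A_i,h_i)=\Ex V_{i+1}(A_{i+1},h_{i+1})$, telescoping gives
\begin{align}
\sum_{i=1}^N\Ex S_i(A_i,h_i)=R\label{surplus}
\end{align}
Also, $\Ex\Psi_{i-1}(0,h_{i-1})=\Ex V_i(E_i,h_i)\ge\Ex\Psi_i(0,h_i)+\Ex\psi_i(E_i,h_i)$. Telescoping again,
\begin{align}
\Ex\psi_1(b_1,h_1)+\sum_{i=2}^N\Ex\psi_i(E_i,h_i)\le\Ex\Psi_1(b_1,h_1)\le R\label{payment}
\end{align}

Now, let $(b_i,x_i)$ follow the optimal offline policy, and let $y_i=b_i-x_i$. By (\ref{dp}),
\begin{align}
r(h_i,x_i)\le S_i(A_i,h_i)+\psi_i(b_i,h_i)-\psi_i(y_i,h_i)
\end{align}
For $i\ge2$, we have $\psi_i(b_i,h_i)\le\psi_i(E_i,h_i)+\psi_i(y_{i-1},h_i)$. Summing over $i$ and using (\ref{surplus}) and (\ref{payment}),
\begin{align}
\Ex D\le2R+\sum_{i=2}^N\Ex\Delta_i,\qquad\Delta_i=\psi_i(y_{i-1},h_i)-\psi_{i-1}(y_{i-1},h_{i-1})\label{master}
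\end{align}

In the second case, $\Psi_i$ does not depend on $h$, and $\Psi_{i-1}(y)\ge\Psi_i(y)$. Hence, $\Delta_i\le\Psi_{i-1}(0)-\Psi_i(0)$. These terms sum to $\Psi_1(0)\le R$, as required.

In the first case, we claim that $\Psi_{i-1}-\Psi_i$ is nondecreasing in $y$. This holds for $i=N$. Assume it for $i$, fix $h$, and let $b<b'$. Let $y$ and $y'$ be the maximizers in $V_{i-1}(b,h)$ and $V_i(b',h)$, respectively. If $y'\ge y$, use $y'$ in $V_{i-1}(b',h)$ and $y$ in $V_i(b,h)$, and apply the assumption. If $y'<y$, use $y$ in $V_{i-1}(b',h)$ and $y'$ in $V_i(b,h)$, and apply the concavity of $r$. Either way,
\begin{align}
V_{i-1}(b',h)+V_i(b,h)\ge V_{i-1}(b,h)+V_i(b',h)
\end{align}
Thus, $V_{i-1}-V_i$ is nondecreasing. Since the model is time-homogeneous, so is $\Psi_{i-2}-\Psi_{i-1}$, which proves the claim. Consequently,
\begin{align}
\Delta_i\le\psi_i(y_{i-1},h_i)-\psi_i(y_{i-1},h_{i-1})\label{jump}
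\end{align}

Define $\Gamma_N=0$ and $\Gamma_{i-1}(y,h)=(1-\rho)\,\Ex[(S_i+\Gamma_i)(\min\{B,y+E_i\},h)]$. By induction, $\Gamma_i$ is nonnegative and nondecreasing in $y$, and $\Psi_i-\Gamma_i$ does not depend on $h$. The right side of (\ref{jump}) is therefore at most $\Gamma_i(A_i,h_i)$. It vanishes unless the fade level is redrawn in slot $i$, an event that is independent of $(A_i,h_i)$.

With $g_i=\Ex\Gamma_i(A_i,h_i)$ and $s_i=\Ex S_i(A_i,h_i)$, we obtain $\Ex\Delta_i\le\rho g_i$. Moreover, $g_{i-1}=(1-\rho)(s_i+g_i)$, because $(A_i,h_{i-1})$ and $(A_i,h_i)$ have the same distribution. Summing this recursion and using (\ref{surplus}),
\begin{align}
g_1+\rho\sum_{i=2}^Ng_i=(1-\rho)\sum_{i=2}^Ns_i\le(1-\rho)R
\end{align}
Substituting in (\ref{master}) completes the proof.
\end{Proof}

\begin{theorem}\label{th:tight}
For $r(h,x)=\log(1+hx)$, the constant $2$ for i.i.d.\ fading and the constant $3$ for independent fading cannot be reduced.
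\end{theorem}
\begin{Proof}
Replace each $h_i$ by $\epsilon h_i$, divide the rate by $\epsilon$, and let $\epsilon\to0$. For finitely many slots and fade levels, the rate converges uniformly to $hx$. It therefore suffices to give examples for $r(h,x)=hx$. Let $B=E_0=1$, and let $E_i$ equal $1$ with probability $a$ and $0$ otherwise.

The first example is the usual one for a geometric horizon; see \cite{alijani}. Let $w=1/(1-a)$. Let $h_i=H$ with probability $\delta$ and $h_i=1$ otherwise, where $\delta(H-1)=aw$. Since $\Ex\max\{h_i,(1-a)w\}=w$, backward induction shows that an online policy earns at most $w$ on average between recharges. The offline policy earns the largest fade level in this period, whose mean is
\begin{align}
1+\frac{(H-1)\delta}{\delta+a-a\delta}
\end{align}
This tends to $1+w$ as $\delta\to0$. For large $N$, the ratio is thus arbitrarily close to $(1+w)/w=2-a$, and $a$ can be taken small.

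The second example has $N+1$ slots. Let $h_i=(1-a)^{1-i}$ for $i\le N$, and let $K=h_N$. In the last slot, no energy arrives, and the fade level is $K/\delta$ with probability $\delta$ and $0$ otherwise. By backward induction, a unit of energy held in slot $i\le N$ is worth exactly $h_i$ online. Hence, $R=1+a\sum_{i=2}^Nh_i=K$.

Offline, the transmitter can empty its battery just before each recharge, earning $a\sum_{i=2}^Nh_{i-1}=(1-a)(K-1)$ on average. It still has a full battery in slot $N$, which earns $\Ex\max\{K,h_{N+1}\}=(2-\delta)K$. Letting $N\to\infty$ and then $a,\delta\to0$, the ratio tends to $3$.
\end{Proof}

\subsection{Poisson Fading Channels}

\begin{theorem}\label{th:poisson}
In the continuous time model with Poisson fading, $\Ex D(T)\le3R(T)$ for every deadline, battery size and initial energy, and all energy and fading distributions.
\end{theorem}
\begin{Proof}
Divide $[0,T]$ into slots of length $\delta$. Let $h_i$ be the fade level at the start of slot $i$, let $E_{i+1}$ be the energy that arrives during slot $i$, and let $r(h,x)=\delta\log(1+hx/\delta)$. This is the first case of Theorem~\ref{th:ratio}, with $\rho=1-e^{-\lambda_f\delta}$. Hence, $\Ex D_\delta\le3R_\delta$ for this slotted system.

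The continuous time transmitter can simulate the optimal slotted policy. In slot $i$, it uses power $x_i/\delta$ until the slot ends, energy arrives or the fade level is redrawn, whichever comes first. At the start of every slot, its battery level is at least the simulated one. A slot contains no event with probability $e^{-(\lambda+\lambda_f)\delta}$, independently of the past. Therefore, $R(T)\ge e^{-(\lambda+\lambda_f)\delta}R_\delta$.

By concavity, the optimal offline power can be taken constant between events. For almost every realization and all small $\delta$, the events fall in distinct slots, none of which is the last. Move each event to the end of its slot, and spend the same energy as before between consecutive events, at constant power. This is a feasible slotted policy whose throughput tends to $D(T)$ as $\delta\to0$. By Fatou's lemma, $\Ex D(T)\le\liminf_{\delta\to0}\Ex D_\delta\le3R(T)$.
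\end{Proof}

\section{Conclusions}

We showed that the knowledge of the future required by directional water-filling has a bounded value, whatever the battery size and the distributions. The worst-case additive loss is exactly $\gamma$ in static channels, and also under arbitrary fading with causal CSI and full recharges. It is exactly $e^{\gamma-1}$ under fading without CSI. The best guaranteed throughput fraction is $1/2$ in i.i.d.\ slots and $1/3$ in independent slots.

We conjecture that causal CSI reduces the additive loss to $\gamma$ for all arrival sizes. Our results prove only that this constant lies in $[\gamma,e^{\gamma-1}]$. The best throughput fraction under Poisson fading, which is at least $1/3$, also remains open.

\end{document}
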